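# Screening Avalanches in Layered Coulomb Gases with Quenched Random Dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The layered Coulomb gas with quenched random dipoles is treated with all of its charges present, at any temperature and core energy, and without replicas or a Cayley tree approximation. The critical disorder predicted for charge rods by Horovitz and Le Doussal is proved to bound the stability of the dilute phase. We then prove that screening spreads from layer to layer at a threshold set by the geometric mean of the interlayer coupling. For nearest layer coupling $\eta$, one sufficiently dirty surface layer completely screens a stack of any thickness when $\sigma>(1+\sqrt{1-4\eta^2})^2/32$. This lies below the rod threshold for all $0<\eta<2/5$. We also exclude the rod phase of a bilayer for $\eta\le 1/3$, and apply the results to flux lattices.

---

Much of the phase diagram of a layered superconductor depends on whether disorder frees its topological defects. Without Josephson coupling, vacancies and interstitials of the flux lattice interact logarithmically [1], and pinning acts on them as a background of random dipoles. For this layered Coulomb gas Horovitz and Le Doussal [2,3] predicted that the first defects to unbind are rods of $N$ aligned charges, at a disorder strength

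$$\sigma_{\rm rod}=\min_N\frac N8\Big[1-2\sum_{n=1}^N\eta_n\Big(1-\frac nN\Big)\Big]^2 ,\tag{1}$$

where $\eta_n=-J_n/J_0$ are the relative interlayer couplings. They proposed a sequence of phases with unbound rods, and an ordered stack below (1).

Equation (1) extends the single layer threshold $\sigma=1/8$, known from energy arguments and the renormalization group (RG) [4]. It rests on a Cayley tree estimate for a few charges and on a variational ansatz. For two superfluid components without disorder, RG and Monte Carlo studies indicate that unbinding in one component can bring down the other [5]. Rigorous work includes screening in the pure gas [6] and the reconstruction of a Gaussian field from its values modulo integers [7]. We know of no proof of (1) for the many-body gas, and of no study of how unbinding propagates through a disordered stack.

In this Letter we prove two results for the full lattice gas. First, above (1) the long distance susceptibility stays of order one however large the core energy is, so the dilute phase is unstable. Second, we give a criterion for complete screening in which a charge may be dressed, at no cost, by charges that are already screened. Repeating it produces an avalanche. For a broad range of couplings its threshold is below (1), so the predicted order of an arbitrarily thick stack does not survive a change of its surface. Both results are upper bounds on the critical disorder. We do not prove that an ordered phase exists below them.

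Consider $M$ layers, each an $L\times L$ periodic square lattice with $L$ a power of 2. The charges $s_n({\bf r})$ are integers, as in [3], and each layer is neutral. The Hamiltonian is

$${\cal H}=\tfrac12\,s\cdot{\cal K}s-V\cdot s,\qquad {\cal K}=2J\otimes G+2E_c,\qquad \overline{V\otimes V}=2D\otimes G .\tag{2}$$

Here $G=2\pi(-\nabla^2)^{-1}\simeq-\ln r$, the core energy is $E_c\ge0$, and $V$ is Gaussian with zero mean. The $M\times M$ matrices $J$ and $D=\sigma J_0^2\Delta$ are positive definite and otherwise arbitrary. Disorder that is uncorrelated between layers has $\Delta=1$. Any $T\geq0$ is allowed.

We write $V=\sqrt{4\pi}\,D^{1/2}(-\nabla^2)^{-1}{\rm div}\,W$, where the dipole field $W$ is standard white noise on the bonds. Let $\psi(V)=T\ln Z$, which is minus the ground state energy at $T=0$. It is convex, with gradient $\langle s\rangle$. For a dipole field $e$, producing a potential $V_e$ by the same formula, the susceptibility is the nonnegative quadratic form

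$$\chi[e]=\partial_t^2\,\overline{\psi(V+tV_e)}\,\big|_{t=0}.\tag{3}$$

Let $\chi(\ell)$ be its maximum over fields of unit norm that are affine on an $\ell\times\ell$ square and vanish outside it. In a dielectric $\chi(\ell)$ is proportional to $1-1/\epsilon$. In the dilute phase of [2] it tends to zero as $E_c\to\infty$.

**(I)** *Suppose that a nonzero $Q\in\mathbb Z^M$ satisfies*

$$(Q\cdot JQ)^2<8\,Q\cdot DQ .\tag{4}$$

*Then there are scales $\ell_j=\ell_0R^j$ and constants $c,C>0$, depending only on $J,D,Q$, such that for all $T$, $E_c$, $\Lambda\ge1$ and $L\ge4\ell_\Lambda$,*

$$\frac1\Lambda\sum_{j<\Lambda}\chi(\ell_j)\ \ge\ c-\frac{C(1+E_c)}{\Lambda}.\tag{5}$$

When $Q$ is a rod and $\Delta=1$, condition (4) gives (1).

For the second result put $\rho={\cal K}^{-1}V$. Up to a constant, ${\cal H}=\frac12(s-\rho)\cdot{\cal K}(s-\rho)$, so $s-\rho$ is the total charge, mobile plus frozen. Let $w\in\mathbb R^M$, and let ${\bf E}$ be a continuous vector field supported in the unit square. Then $a_\ell=w\,{\rm div}[\ell^{-1}{\bf E}({\bf r}/\ell)]$ is a neutral test cloud of size $\ell$ whose Coulomb energy is of order one.

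We call $w$ *completely screened* if, for every ${\bf E}$, the change $\rho\to\rho+a_\ell$ [8] alters the disorder averaged Gibbs law of the total charge by $o(1)$ in total variation. The limit is $\ell\to\infty$ through powers of 2, uniformly in $L\geq2\ell$. No measurement of the electric field can then detect the cloud. In a dielectric, by contrast, a fraction $1/\epsilon$ of its field survives.

**(II)** *Let $A=JD^{-1}J$. Suppose that $Q_1,\dots,Q_r\in\mathbb Z^M$ satisfy, for each $j$,*

$$\min_{w\in{\rm span}(Q_1,\dots,Q_{j-1})}(Q_j-w)\cdot A(Q_j-w)<8 .\tag{6}$$

*Then every real combination of $Q_1,\dots,Q_r$ is completely screened, for all $T$ and $E_c$.*

For $j=1$, condition (6) implies (4), and the two coincide when $JQ\propto DQ$. The gain comes from $j>1$, where the dressing $w$ need not be an integer vector.

Both proofs use one geometric construction. Let each site own the two bonds leaving it to the right and upward, so that a vector field can be restricted to a set of sites. For a square $B$, let $q_B$ be a unit charge spread uniformly over its leftmost column.

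Take a large power of two, $R$, and cut a square $B$ of side $R\ell$ into cells of side $\ell$. The *holes* $B_1,\dots,B_b$ are those cells in the central quarter of $B$ whose two coordinates are multiples of $\lceil\ln R\rceil$. Their number is $b=R^{2-o(1)}$. There are fields $F_i$ on $U=B\setminus\bigcup_iB_i$, affine on each cell, such that

$${\rm div}\,F_i=q_{B_i}-q_B,\qquad \lim_{\ell\to\infty}|F_i|^2=(1+o(1))\frac{\ln R}{2\pi},\tag{7}$$

where $o(1)$ refers to $R\to\infty$ and is uniform in $i$.

To build $F_i$, measure the position ${\bf z}$ in cell units from the center of $B_i$. Cut off the radial field ${\bf z}/2\pi z^2$ smoothly between $z=R/16$ and $z=R/8$. The resulting sinks have density $O(R^{-2})$. A field of size $O(1/R)$ carries them, first vertically and then horizontally, to a uniform outflow through the left side of $B$.

Record the fluxes through the cell faces. At each hole, divert them around the ring of eight neighboring cells, leaving only a unit outflow through the left face of $B_i$. A diversion at distance $z$ has squared norm $O(1/(1+z)^2)$, so all of them together contribute $O(1+1/\ln R)$. Finally, interpolate each component linearly between opposite faces of each cell of $U$, and omit the bonds crossing the left side of $B$. The divergence is then exactly as in (7). The field differs from the cut off radial one by a bounded norm, which gives the second relation.

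We now prove (I), by turning the energy argument of [2] into an exact inequality. Suppose that a search procedure inspects some orthonormal components $z_\alpha=(W,e_\alpha)$ of the disorder, each choice depending on the values already seen. From these values it proposes a neutral integer configuration $u$. If $\delta_\alpha$ is the probability that $z_\alpha$ is inspected, then

$$\sum_\alpha\delta_\alpha\,\chi[e_\alpha]\ \ge\ \overline{V\cdot u-\tfrac12u\cdot{\cal K}u}.\tag{8}$$

This is in the spirit of the revealment inequalities for Boolean functions [9].

To derive (8), replace the inspected components by fresh independent ones, and call the new potential $V^\circ$. It has the law of $V$ and is independent of everything the search has seen. Shifting the summation variable $s$ by $u$, and then using convexity, gives

$$\psi(V)-V\cdot u+\tfrac12u\cdot{\cal K}u=\psi(V-{\cal K}u)\ge\psi(V^\circ)+\langle s\rangle^\circ\cdot(V-V^\circ-{\cal K}u).\tag{9}$$

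On averaging, the terms $\psi(V)$ and $\psi(V^\circ)$ cancel. The mean of $\langle s\rangle^\circ$ vanishes by charge conjugation, so its products with $u$ and with the old values $z_\alpha$ average to zero. By Gaussian integration by parts, the fresh values contribute $-\sum_\alpha\delta_\alpha\chi[e_\alpha]$. This proves (8).

We apply it to $u=Q(\delta_{\bf x}-\delta_{\bf y})$. Let ${\bf E}_{\bf xy}$ be the lattice Coulomb field of a unit pair, so that $|{\bf E}_{\bf xy}|^2=\pi^{-1}\ln|{\bf x}-{\bf y}|+O(1)$. Let $W_Q$ be the unit white noise obtained by projecting $W$ on the direction $D^{1/2}Q$. Then

$$V\cdot u=\sqrt{4\pi\,Q\cdot DQ}\,(W_Q,{\bf E}_{\bf xy}),\qquad \tfrac12u\cdot{\cal K}u=2\pi\,Q\cdot JQ\,|{\bf E}_{\bf xy}|^2+2E_c|Q|^2.\tag{10}$$

Take two adjacent squares of side $\ell_\Lambda$. In each, form the holes, the holes within holes, and so on down to side $\ell_0$. Fields $F_i$ belonging to different squares of this tree have disjoint supports. The variables $(W_Q,F_i)$ are therefore independent for different parents, and as $\ell_0\to\infty$ they are the steps of a branching random walk.

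For $b$ centered, jointly Gaussian steps of variances $v_i$, the Hammersley–Kingman–Biggins theorem [10] states that the mean maximum after $m$ generations, divided by $m$, tends to $\inf_{\theta>0}\theta^{-1}\ln\sum_ie^{\theta^2v_i/2}$. By (7) this is $(1+o(1))\sqrt{2/\pi}\,\ln R$. For given $R$, fix $m$ and then $\ell_0$ so large that $m$ generations achieve this rate to relative accuracy $1/\ln R$. We may assume that $m$ divides $\Lambda$, at the price of changing $c$ and $C$.

The search inspects $m$ generations, moves to the best descendant, and repeats. It maximizes the walk in one square and minimizes it in the other. It takes for ${\bf x}$ and ${\bf y}$ corners of the two final holes. Let $F$ be the sum of the $F_i$ along the first path minus the sum along the second. Then

$$\overline{(W_Q,F)}\ge2\Lambda(1-o(1))\sqrt{2/\pi}\,\ln R .\tag{11}$$

After adding connecting fields of bounded norm at the largest and smallest scales, $F$ has the same divergence as ${\bf E}_{\bf xy}$. The Coulomb field is orthogonal to divergence free fields, so (7) gives $|F-{\bf E}_{\bf xy}|^2\le o(1)\Lambda\ln R+C$.

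There are $b^{2\Lambda}$ possible pairs of paths, and the mean maximum of $n$ centered Gaussians of variance at most $v$ is at most $\sqrt{2v\ln n}$. Replacing $F$ by ${\bf E}_{\bf xy}$ in (11) thus costs at most $o(1)\Lambda\ln R+C$. The right side of (8) is therefore at least

$$2\Lambda\ln R\,\big[\sqrt{8\,Q\cdot DQ}-Q\cdot JQ-o(1)\big]-C(1+E_c).\tag{12}$$

By (4), the bracket is positive for a large fixed $R$.

For the $e_\alpha$ take, in each square of the tree, an orthonormal basis of the span of its $F_i$, along the layer direction $D^{1/2}Q$. At most $2b^m$ of them are inspected at each level. Each is affine on at most $R^2$ cells of side $\ell_j$, so the Schwarz inequality gives $\chi[e_\alpha]\le R^2\chi(\ell_j)$. Equations (8) and (12) now yield (5).

To prove (II) we use the fact that the Gibbs law of $s-\rho$ depends only on $\rho$ modulo 1. It suffices to show that the test cloud cannot be detected from $\rho\bmod1$. This viewpoint is related to Nishimori's gauge argument [11] and to [7], but it needs no Nishimori symmetry of ${\cal H}$.

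We first extract from $\rho$ a part that is independent from place to place. Let $\lambda\in[0,8]$ denote an eigenvalue of $-\nabla^2$, and put $J_\lambda=J+E_c\lambda/2\pi$. By (2), $\rho$ is distributed as ${\rm div}\,\tilde X$, where each Cartesian component of $\tilde X$ has inverse covariance

$$4\pi J_\lambda D^{-1}J_\lambda\le4\pi(1+C_1\lambda)A$$

for some constant $C_1$. Let $\Pi$ project on functions that are constant on blocks of side $\ell_*$, a power of 2. For any function $f$,

$$|\nabla f|^2\le(16/\ell_*)|\Pi f|^2+16|(1-\Pi)f|^2 .$$

Given $\delta>0$, choose $\ell_*\geq16C_1/\delta$. Then $\tilde X$ is the sum of a Gaussian field $X$ and an independent remainder, where $X$ has inverse covariance

$$4\pi A\otimes\big[(1+\delta)\Pi+(1+16C_1)(1-\Pi)\big].\tag{13}$$

The field $X$ is independent between blocks, and the remainder can only hide the cloud further. We fix $\delta$ so that (6) still holds with $A$ replaced by $(1+\delta)A$.

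Let $\|h\|^2$ be the quadratic form (13), and let $Z_h$ be the associated scalar product of $h$ with $X$. The shift $X\to X+h$ has likelihood ratio $\exp(Z_h-\|h\|^2/2)$. For a union of blocks $U$, define $\rho_U={\rm div}(X1_U)\bmod1$. For $h$ supported on $U$, define the score and the Fisher information

$$S_U(h)={\mathbb E}[Z_h\,|\,\rho_U],\qquad I_U(h)={\mathbb E}\,S_U(h)^2 .\tag{14}$$

We need three properties.

(a) $\sqrt{I_U}$ is a seminorm, bounded by $\|h\|$.

(b) Shifting $\rho_U$ by ${\rm div}\,h$ changes its law by at most $\sqrt{I_U(h)}$ in total variation. Indeed, for bounded $\varphi$,
$$\partial_t{\mathbb E}\,\varphi(\rho_U+t\,{\rm div}\,h)={\mathbb E}[\varphi(\rho_U+t\,{\rm div}\,h)S_U(h)].$$

(c) If $U$ is partitioned into parts $U_j$, on which $h$ equals $h_j$, then

$$\sum_jI_{U_j}(h_j)-I_U(h)={\mathbb E}\Big[\sum_jS_{U_j}(h_j)-S_U(h)\Big]^2\ge0 .\tag{15}$$

This form of Stam's inequality [12] holds because $\rho_U$ is the sum of the independent $\rho_{U_j}$. Hence $S_U(h)$ is the conditional mean of $\sum_jS_{U_j}(h_j)$ given $\rho_U$.

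Take a rectangle whose sides are powers of 2, and let $h$ be $w$ times the uniform horizontal field of unit norm. By (15) the information does not increase when either side is doubled. It therefore has a limit $I_\infty(w)$ as both sides diverge. By symmetry, vertical fields give the same limit. By (a), the set ${\cal S}=\{w:I_\infty(w)=0\}$ is a linear space.

Let $w\in{\cal S}$, and let ${\bf E}$ be a bounded, piecewise continuous field on a finite union of unit squares. Approximating ${\bf E}$ by piecewise constant fields, (a) and (c) show that the information for $w\,\ell^{-1}{\bf E}({\bf r}/\ell)$ tends to zero. By (b), $w$ is completely screened. Result (II) thus follows by induction from one implication:

$$Q\in\mathbb Z^M,\quad w\in{\cal S},\quad \gamma\equiv(1+\delta)(Q-w)\cdot A(Q-w)<8\quad\Longrightarrow\quad Q\in{\cal S}.\tag{16}$$

The first step toward (16) is to show that a net charge $Q$ can be hidden with a probability that does not decay with scale. Define the *overlap* of two laws as one minus their total variation distance. For a square $B$ of side $\ell$, let $y(\ell)$ be the overlap of the laws of $\rho_B$ and $\rho_B+Qq_B$. It plays the role of a running fugacity. It is positive for each $\ell$, because modulo 1 the shift equals $Q(q_B-\delta_{\bf x})$ with ${\bf x}\in B$, which is the divergence of a field on $B$.

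Now let $B$ have side $R\ell$. By (7), for each hole,

$$Qq_B=Qq_{B_i}-{\rm div}\big[(Q-w)F_i\big]-{\rm div}\big[wF_i\big].\tag{17}$$

The last two terms are shifts of $\rho_U$. Since $w\in{\cal S}$, the last one is undetectable as $\ell\to\infty$ at fixed $R$. This is where earlier screening is used.

The middle term is a Gaussian shift whose squared norm tends to $d^2=(2\gamma+o(1))\ln R$. Its overlap is at least $2\Phi(-d/2)$, with $\Phi$ the normal distribution function. By the triangle inequality, the two terms together have overlap at least $\omega=R^{-\gamma/4-o(1)}$ for large $\ell$. Because $\gamma<8$, we can fix $R$, and then a power of two $\ell'$, such that $b\omega\ge2$ for all $\ell\ge\ell'$.

It remains to add the contributions of the $b$ holes without double counting. Take any $y\le\min(y(\ell),1/4b)$. By the definition of the overlap, the law of $\rho_{B_i}$ contains a part of mass $y$, with density $f_i\le1$, whose translate by $Qq_{B_i}$ has density $f_i'\le1$. Likewise the law of $\rho_U$ contains a part of mass $\omega$ that remains below that law after translation by $-{\rm div}(QF_i)$.

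Let $\nu_i$ be the product of these two parts with the laws of the other holes, each weighted by $(1-f_j)(1-f_j')$. Then $\sum_i\nu_i$ lies below the joint law of $(\rho_U,\rho_{B_1},\dots,\rho_{B_b})$, since

$$\sum_if_i\prod_{j\ne i}(1-f_j)\le1 .$$

The same inequality for $f'$ shows that this remains true after each $\nu_i$ is translated in the variables $\rho_U$ and $\rho_{B_i}$. By (17), all these translations move $\rho_B=\rho_U+\sum_j\rho_{B_j}$ by the same amount $Qq_B$. Consequently

$$y(R\ell)\ \ge\ b\,\omega\,y\,(1-2y)^{b-1}\ \ge\ y .\tag{18}$$

Hence $y(\ell)\ge y_0>0$ along the whole sequence $\ell=\ell'R^j$.

The second step is to show that this bound forces $I\equiv I_\infty(Q)$ to vanish. Form a horizontal strip of $P$ squares of side $\ell=\ell'R^j$, with $P\geq2$ a power of 2. Let $h$ be the horizontal field $Q/\ell$ on the first $P-1$ squares. Its divergence is $Q(q_{\rm first}-q_{\rm last})$. The two end squares are independent, so the overlap for this shift is at least $y_0^2$, whatever $P$ is.

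Suppose that $I>0$. Tile the strip by squares of side $t\ell$, with $t\to0$ and $t\ell\to\infty$. Let $S_j$ be the score of tile $j$ for its unit uniform field along $Q$, and let $S$ be the corresponding score of the strip. By (15), $S'=tP^{-1/2}\sum_jS_j$ differs from $S$ by a quantity that tends to zero in mean square. The difference also tends to zero in probability after the shift, because $\|h\|$ is bounded at fixed $P$.

The shift moves each affected tile by $t$ times its unit field. Expanding the likelihood ratio, it changes the mean of $S_j$ from $0$ to $t\,{\mathbb E}S_j^2+O(t^2)$. The mean of $S'$ therefore changes from $0$ to $(P-1)I/\sqrt P+o(1)$.

The $S_j$ are independent. As conditional means of Gaussians they have bounded fourth moments, so the variance of $S'$ is bounded under both laws, uniformly in $P$. By Chebyshev's inequality the statistic $S$, which depends only on the strip's $\rho\bmod1$, distinguishes the two laws with total error at most $C/(PI^2)+o(1)$. This error bounds the overlap from above, so $y_0^2\le C/(PI^2)$ for every $P$, which is impossible. Thus $I=0$, proving (16) and (II).

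We turn to the consequences, starting with a bilayer with $\eta=\eta_1$ and $\Delta=1$. For $Q_1=(1,1)$, condition (6) reads $\sigma>(1-\eta)^2/4$. The rods are thus completely screened above exactly the value predicted in [2]. For $Q_2=(1,0)$, dressed by half a rod, it reads $\sigma>(1+\eta)^2/16$. The second condition follows from the first when $\eta\le1/3$.

For $1-1/\sqrt2<\eta\le1/3$, where (1) predicts that rods unbind first, all charges are therefore screened as soon as $\sigma$ exceeds the rod value. This leaves no room there for the separate $N=2$ phase of [2]. It is the same window in which the variational method of [3] finds a second solution with two gaps.

Next consider an open stack of any thickness with nearest layer coupling $0<\eta\le1/2$. Let the disorder be uncorrelated between layers, with strength $\sigma/\kappa$ on the first layer and $\sigma$ on all others. Take for $Q_n$ a unit charge on layer $n$. The left side of (6) is then $d_n/\sigma$, where $d_n=a_n/a_{n-1}$ and the $a_n$ are the leading principal minors of $\sigma A$.

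Let $\tau_n$ be the leading minors of $J/J_0$. Their ratios $g_n=\tau_n/\tau_{n-1}$ obey $g_1=1$ and $g_{n+1}=1-\eta^2/g_n$, and they decrease to $g=(1+\sqrt{1-4\eta^2})/2$. The Cauchy–Binet formula gives $a_n=\eta^2a_{n-1}+\kappa\tau_n^2$ with $a_0=1$. For $n=M$ one term is missing, which only lowers $d_M$. With $r_n=a_{n-1}/\kappa\tau_n^2$ we obtain

$$d_n\le\eta^2+\frac1{r_n},\qquad r_1=\frac1\kappa,\qquad r_{n+1}=\frac{1+\eta^2r_n}{g_{n+1}^2}.\tag{19}$$

A uniform stack has $\kappa=1$ and $r_n\ge1$. It is completely screened for $\sigma>(1+\eta^2)/8$, so any rod phase must lie below this value.

For a dirty surface, fix $j\ge2$ and take $\kappa\le\eta^{2(j-2)}(g_j^2-\eta^2)$. Since $r_{n+1}\geq\eta^2r_n$, the bound $r_n\ge1/(g_j^2-\eta^2)$ holds for $n<j$. The recursion preserves it afterwards, because $g_{n+1}\le g_j$. Hence $d_n\le g_j^2$ at every depth.

Letting $j$ grow, we conclude that a single surface layer, with a disorder strength independent of $M$, completely screens the whole stack whenever

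$$\sigma>\sigma_{\rm av}=\frac{g^2}{8}=\frac{\big(1+\sqrt{1-4\eta^2}\big)^2}{32}.\tag{20}$$

This is strictly below (1) for all $0<\eta<2/5$. For $\eta\le1-1/\sqrt2$ this is clear, since there $\sigma_{\rm rod}=1/8$. For larger $\eta$ use $\sigma_{\rm rod}\ge\eta(1-2\eta)$ and write $\eta=x/(1+x^2)$ with $x\le1$. Then $\eta(1-2\eta)/\sigma_{\rm av}=8x(1-x)^2$. This exceeds 1 for $(3-\sqrt5)/4<x<1/2$, which covers the remaining range.

The perturbation required is mild. At $\eta=1/4$, the choice $j=2$ shows that raising the disorder of one layer by 23% screens the entire stack for $\sigma>0.110$, whereas (1) gives $0.125$.

The avalanche exists for couplings of any range. Let the open stack have translation invariant, summable couplings, with Fourier transforms $J(k)\ge0$ and $\Delta(k)>0$. Add independent disorder on a surface slab. For any real vector $x$ we have $x\cdot Ax=\max_v(2v\cdot Jx-v\cdot Dv)$. The right side increases if we drop the added disorder and let $v$ range over an infinite stack. Therefore

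$$x\cdot Ax\le\int\frac{dk}{2\pi}\,|x(k)|^2\,\frac{J(k)^2}{\sigma J_0^2\Delta(k)} .\tag{21}$$

Minimize the right side over vectors with $x_n=1$ that are supported on layers $n-p,\dots,n$. By Szegő's theorem [13], the minimum tends as $p\to\infty$ to the geometric mean of $J^2/\sigma J_0^2\Delta$. For large $p$ it is thus less than 8, provided that

$$\sigma>\sigma_{\rm av}=\frac18\exp\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\ln\frac{J(k)^2}{J_0^2\,\Delta(k)} .\tag{22}$$

Any $p$ consecutive screened layers then screen the next one.

To start the process we need $A_{nn}<8$ for $n\le p$. If the added disorder has strength $\sigma_1$, then $A_{nn}$ is at most the sum of $J_{n-n'}^2/\sigma_1J_0^2$ over $n'$ in the slab, plus the sum of $J_{n-n'}^2/(\sigma J_0^2\min_k\Delta)$ over $n'$ outside it. Both are small for a thick and dirty enough slab, independently of $M$.

Hence a fixed surface slab screens a stack of any thickness above (22). For $\Delta=1$ and any nonzero interlayer coupling, Jensen's inequality places (22) strictly below the single charge threshold $1/8$. The same geometric mean occurs in decision feedback equalization, and a similar invasion from a boundary occurs in spatially coupled codes [14].

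For the flux lattice we adopt the mapping of [2], in which $\sum_nJ_n=0$, and its model couplings $\eta_n=\frac12(1-\mu)\mu^{n-1}$ with $\mu=e^{-1/n_0}$ and $\Delta=1$. These give

$$\frac{J(k)}{J_0}=\frac{(1+\mu)(1-\cos k)}{|1-\mu e^{ik}|^2},\qquad \sigma_{\rm av}=\frac{(1+\mu)^2}{32}.\tag{23}$$

For $M\lesssim n_0^2$ the rod criterion gives $1/8$, so a dirty surface lowers the threshold by at least the factor $(1+\mu)^2/4$. The effect is largest for small $n_0$, the case of multilayers.

Without a dirty surface, (21) with $x$ a unit charge proves complete screening for $\sigma>(1+2\sum_{n\geq1}\eta_n^2)/8$. For $n_0\gg1$ this exceeds the predicted $N=1$ value only by a relative amount $1/4n_0$. For thick stacks, (I) confirms that long rods make the dilute phase unstable at a disorder that vanishes as $M\to\infty$.

In conclusion, the rod formula is a rigorous bound on the dilute phase of the many-body gas, but it is not stable against a change of the surface. Screened layers dress their neighbors, and order is lost at every depth above the geometric mean threshold (22). The limit taken is that of large lateral scale at fixed $M$. We have not estimated the screening lengths, which should grow rapidly with depth. Whether (22) can be lowered further, and whether the screening in (I) is always complete, remain open.

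---

[1] M. J. W. Dodgson, V. B. Geshkenbein and G. Blatter, Phys. Rev. Lett. **83**, 5358 (1999).

[2] B. Horovitz and P. Le Doussal, Phys. Rev. Lett. **84**, 5395 (2000), cond-mat/0002037.

[3] B. Horovitz and P. Le Doussal, Phys. Rev. B **71**, 134202 (2005), cond-mat/0410019.

[4] T. Nattermann, S. Scheidl, S. E. Korshunov and M. S. Li, J. Phys. I (France) **5**, 565 (1995); L. H. Tang, Phys. Rev. B **54**, 3350 (1996); S. Scheidl, Phys. Rev. B **55**, 457 (1997); D. Carpentier and P. Le Doussal, Phys. Rev. Lett. **81**, 2558 (1998).

[5] V. Karle, N. Defenu and T. Enss, arXiv:1903.06759; E. K. Dahl, E. Babaev, S. Kragset and A. Sudbø, arXiv:0802.2548.

[6] L. D'Alimonte and P. Lammers, arXiv:2603.28734.

[7] C. Garban and A. Sepúlveda, arXiv:2002.12284.

[8] This adds to $V$ the Coulomb potential of the cloud and a local term $2E_ca_\ell$. For smooth ${\bf E}$ the local term is undetectable in the Gaussian disorder as $\ell\to\infty$.

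[9] R. O'Donnell, M. Saks, O. Schramm and R. Servedio, Proc. 46th IEEE FOCS, 31 (2005); O. Schramm and J. Steif, Ann. Math. **171**, 619 (2010).

[10] J. M. Hammersley, Ann. Probab. **2**, 652 (1974); J. F. C. Kingman, Ann. Probab. **3**, 790 (1975); J. D. Biggins, Adv. Appl. Probab. **8**, 446 (1976). The steps of siblings may be correlated. The almost sure limit is also a limit in mean, by Gaussian concentration.

[11] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981); Y. Ozeki and H. Nishimori, J. Phys. A **26**, 3399 (1993).

[12] A. J. Stam, Information and Control **2**, 101 (1959).

[13] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958). For integrable $f\ge0$, the infimum of $\int\frac{dk}{2\pi}|x(e^{ik})|^2f(k)$ over monic polynomials $x$ equals $\exp\int\frac{dk}{2\pi}\ln f(k)$.

[14] J. Salz, Bell Syst. Tech. J. **52**, 1341 (1973); S. Kudekar, T. Richardson and R. Urbanke, IEEE Trans. Inf. Theory **57**, 803 (2011).
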